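\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\def\C{\mathbf{C}}
\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\P{\mathbf{P}}
\def\A{\mathbf{A}}
\def\H{\mathrm{H}}
\def\O{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{question}[subsection]{Question}
\newtheorem{notation}[subsection]{Notation}
\newtheoremstyle{pgstyle}{}{}{}{}{}{.}{ }{\textbf{\thmnumber{#2}}\thmnote{ (#3)}}
\theoremstyle{pgstyle}
\newtheorem{pg}[subsection]{}

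\begin{document}

\title{Brauertsch fields via crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krashen, Lieblich and Shin showed that finitely many Brauer classes of period
prime to the characteristic, on a curve over a function field in at least three
variables, keep their periods at infinitely many closed points. We give a short
proof using only line bundles and $2$-cocycles of a finite group. It needs no
stacks, no purity theorem, no \'etale cohomology, and no control on the degree
of an alteration.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note is about the following question, studied by Krashen, Lieblich and Shin
in \cite{KLS}.

\begin{question}
Over which fields can the period of a Brauer class on a curve be read off at a
closed point?
\end{question}

\begin{definition}[{\cite[Definition 1.2]{KLS}}]
Call a field $F$ \emph{Brauertsch} if it has the following property. Whenever
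$S$ is a curve over $F$ and $\alpha_1,\dots,\alpha_m\in\Br(F(S))$ have periods
invertible in $F$, the curve has infinitely many closed points at which every
$\alpha_i$ is unramified and specializes to a class of the same period.
\end{definition}

Our aim is a simpler proof of their main theorem.

\begin{theorem}[Krashen--Lieblich--Shin]\label{main}
A finitely generated\footnote{Finite generation is implicit in
\cite[Theorem 1.3]{KLS} and explicit in \cite[Theorem 1.9]{KLS}, from which it
is deduced. It cannot be dropped: $\C(x)$ has infinite transcendence degree over
$\Q$, and by Tsen's theorem the nonzero quaternion class $(x,t)$ vanishes at
every closed point of $\Spec\C(x)[t^{\pm1}]$.} extension of a field $k$ of
transcendence degree at least $3$ is Brauertsch.
\end{theorem}

\subsection*{Background and existing literature}

Specialization at rational points of the line was studied by Fein, Saltman and
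Schacher \cite{FSS}. For arbitrary curves, the proof in \cite{KLS} begins with
Temkin's refinement \cite{Tem} of Gabber's alteration theorem. This gives a
smooth projective model, with normal crossings boundary, after an extension of
degree prime to the periods. Purity extends the classes to a root stack. One
concludes with a Lefschetz theorem for Picard groups of tame stacks, applied to
the root stack and to a gerbe over it. That theorem is obtained from
Grothendieck's algebraization theorem by descent along a Kresch--Vistoli cover
\cite{KV}.

Lefschetz theorems for Brauer groups can also be proved by combining those for
Picard groups with those for \'etale cohomology; see Krishna and Majumder
\cite[\S11]{KM}, and compare \cite[Remark 3.7]{KLS}. To reach
Theorem~\ref{main} in that way, one again needs a smooth projective model over
whose function field the classes survive.

\subsection*{Our results}

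We prove the following statement. It contains \cite[Theorem 1.9]{KLS}, where $k$
is perfect and $\trdeg_kF\ge3$. The added generality is slight; our contribution
is the proof. The dimension of a point means that of its closure.

\begin{theorem}\label{general}
Let $F/k$ be a finitely generated field extension, $S$ a scheme of finite type
over $F$, and $G\subseteq\Br(S)$ a finite subgroup of order invertible in $k$.
Let $s\in S$ be a point of dimension $d\ge1$, with $d+\trdeg_kF\ge4$. If
$G\to\Br(\kappa(s))$ is injective, then so is $G\to\Br(\kappa(s'))$ for
infinitely many points $s'\in\overline{\{s\}}$ of dimension $d-1$.
\end{theorem}

The idea is to choose an alteration that \emph{splits} the classes, and to
remember its Galois group $\Gamma$. De Jong's theorem suffices for this. Each
class becomes a $2$-cocycle of $\Gamma$, and it vanishes exactly when some line
bundle carries an action of $\Gamma$ twisted by that cocycle. The classical
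Lefschetz theorem for Picard groups extends line bundles and their isomorphisms
from a linear section, so it extends twisted actions too. The ramification of
the classes never has to be examined. To find a smooth invariant linear section,
we first multiply by a projective space on which the fixed loci have large
codimension.

The one deep result that we quote is de Jong's theorem. Otherwise we use
Bertini's theorem and textbook facts about coherent sheaves and crossed
products. In particular, we include a full proof of the Lefschetz theorem that we
need (Lemma~\ref{GL}), algebraization included.

Several ingredients are borrowed. The strategy of cutting by ample divisors and
lifting a twisted line bundle is that of \cite{KLS}. Lemma~\ref{GL} and the
method of its proof are Grothendieck's; see \cite[XII]{SGA2} and
\cite[IV]{Har}. The link between invariant line bundles and crossed products is
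classical \cite{CHR}. A Lefschetz theorem for equivariant Picard groups was
proved by Ravi \cite{Rav}, and Villalobos-Paz \cite{VP} deduced it from the
ordinary one; Proposition~\ref{key}(2) is a twisted, non-proper analogue of that
deduction. Avoiding fixed loci by means of a large representation is the
Godeaux--Serre construction \cite{Ser}, which also underlies \cite{KV}.

\section{A Grothendieck--Lefschetz theorem for cocycles}

We show here that the splitting of a cocycle can be tested on a suitable
complete intersection. The field $k$ is arbitrary in this section.

\begin{notation}
A \emph{variety} is an integral separated $k$-scheme of finite type; it need not
be geometrically integral. Groups act $k$-linearly, on the right on varieties
and hence on the left on functions and divisors. An action is \emph{free} if it
is free on geometric points.

Let a finite group $\Gamma$ act on a variety $V$. A \emph{cocycle on $V$} is a
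$2$-cocycle $a=(a_{\sigma,\tau})$ of $\Gamma$ with values in $\O(V)^\times$. It
is \emph{generically split} if there are $b_\sigma\in k(V)^\times$ with
\[
a_{\sigma,\tau}=b_\sigma\,\sigma(b_\tau)\,b_{\sigma\tau}^{-1}
\qquad\text{for all }\sigma,\tau\in\Gamma .
\]
\end{notation}

\begin{proposition}\label{key}
Let $W$ be a smooth projective variety with an ample line bundle $\O(1)$, let
$Y\subset W$ be a smooth closed subvariety of codimension $c$, and let
$D_1,\dots,D_r\subset W$ be prime divisors. Assume that
\begin{enumerate}[(i)]
\item $\H^i(W,\O(-m))=0$ for all $i<\dim W$ and $m\ge1$;
\item $\dim Y\ge3$, and $Y$ is the zero scheme of $c$ sections $f_1,\dots,f_c$
of $\O(1)$;
\item the schemes $D_i\cap Y$ are pairwise distinct prime divisors of $Y$.
\end{enumerate}
Put $V=W\setminus\bigcup_iD_i$ and $Z=Y\cap V$.
\begin{enumerate}[(1)]
\item The restrictions $\O(V)^\times\to\O(Z)^\times$ and $\Pic(V)\to\Pic(Z)$ are
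bijective. Equivalently, every line bundle on $Z$ extends to $V$, and every
isomorphism over $Z$ between two line bundles on $V$ extends uniquely to an
isomorphism over $V$.
\item Let a finite group $\Gamma$ act on $V$ preserving $Z$, and let $a$ be a
cocycle on $V$. If $a|_Z$ is generically split, then so is $a|_U$ for every
$\Gamma$-stable subvariety $U\subseteq V$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): By (iii), restriction maps the exact sequence
\[
1\to\O(W)^\times\to\O(V)^\times\xrightarrow{\ \dv\ }\Z^r\to\Pic(W)\to\Pic(V)\to0
\]
to the corresponding sequence for $Z\subseteq Y$, and is the identity on $\Z^r$.
Apply Lemma~\ref{GL} below and the five lemma.

(2): Let $b_\sigma\in k(Z)^\times$ split $a|_Z$. The values of $a$ are units, so
$\dv(b_{\sigma\tau})=\dv(b_\sigma)+\sigma\dv(b_\tau)$ on $Z$. Taking the
coefficientwise minimum over $\tau$, we see that $E:=\min_\tau\dv(b_\tau)$
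satisfies
\[
E=\dv(b_\sigma)+\sigma E .
\]
Therefore $u_\sigma(x):=b_\sigma\,\sigma(x)$ defines a $\sigma$-semilinear
automorphism of the line bundle $M=\O_Z(-E)$, that is, an isomorphism
$\sigma^*M\to M$. These maps satisfy
\begin{equation}\label{twisted}
u_\sigma u_\tau=a_{\sigma,\tau}\,u_{\sigma\tau}.
\end{equation}
By (1), $M$ extends to a line bundle $N$ on $V$, and each $u_\sigma$ extends to
an isomorphism $\sigma^*N\to N$. The two sides of \eqref{twisted} are then
isomorphisms $(\sigma\tau)^*N\to N$ which agree on $Z$, so they agree on $V$.
Choose a basis $e$ of the fiber of $N$ at the generic point of $U$, and write
$u_\sigma(e)=b'_\sigma e$ with $b'_\sigma\in k(U)^\times$. Evaluating
\eqref{twisted} on $e$ shows that the $b'_\sigma$ split $a|_U$.
\end{proof}

The next lemma is classical, and a reader who knows it may go directly to
Section~\ref{proofs}. Recall that, by Serre vanishing and duality, a line bundle
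$N$ on a smooth projective variety $W$ with $\O(1)$ ample satisfies
\begin{equation}\label{serre}
\H^i(W,N(m))=0\ \ (i>0)\quad\text{and}\quad\H^i(W,N(-m))=0\ \ (i<\dim W)
\qquad\text{for }m\gg0 .
\end{equation}

\begin{lemma}[Grothendieck]\label{GL}
Under assumptions \textup{(i)} and \textup{(ii)} of Proposition~\ref{key}, the
restrictions $\O(W)^\times\to\O(Y)^\times$ and $\Pic(W)\to\Pic(Y)$ are
bijective.
\end{lemma}

\begin{proof}
Let $I$ be the ideal of $Y$, let $Y_m$ be the subscheme defined by $I^m$, and
let $\widehat W$ be the formal completion of $W$ along $Y$. Let
$T=\bigoplus T_m=k[x_1,\dots,x_c]$. Sending $x_i$ to $f_i$ identifies
$T_m\otimes_k\O_Y(-m)$ with $I^m/I^{m+1}$. By (i), (ii) and the Koszul
resolution of $\O_Y$, this sheaf has no cohomology in degrees $0,1,2$ when
$m\ge1$. The exact sequences
\[
0\to I^m/I^{m+1}\to\O_{Y_{m+1}}^\times\to\O_{Y_m}^\times\to1
\]
now show that line bundles lift from $Y$ to $\widehat W$, and that isomorphisms
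lift uniquely.

\emph{Extending isomorphisms.} Let $N$ be a line bundle on $W$. By \eqref{serre}
and the Koszul complex of $f_1^m,\dots,f_c^m$, the sheaves $N$ and
$N/(f_1^m,\dots,f_c^m)N$ have the same global sections for $m\gg0$. These ideals
are cofinal with the powers of $I$, so
\begin{equation}\label{formal}
\H^0(W,N)=\H^0(\widehat W,\widehat N).
\end{equation}
By (ii) and ampleness, $Y$ meets every prime divisor of $W$. Thus a section of
$N$ with no zero on $Y$ has no zero at all. It follows that isomorphisms of line
bundles extend uniquely from $Y$ to $W$.

\emph{Extending line bundles.} Let $M$ be a line bundle on $\widehat W$, and put
$M_m=M|_{Y_m}$. We claim that $M(t)$ is generated by finitely many global
sections for $t\gg0$. Write $\H^i_*(-)=\bigoplus_{t\in\Z}\H^i(-(t))$. The
obstruction to lifting a section from $Y_m$ to $Y_{m+1}$ is its image under the
boundary map
\[
\partial_m\colon\H^0_*(M_m)\to\H^1_*(I^mM/I^{m+1}M)=T_m\otimes_k\H^1_*(M_1).
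\]
Multiplication by $f_i$ maps $M_m$ to $M_{m+1}(1)$, and
$\partial_{m+1}(f_iv)=x_i\,\partial_m(v)$. The images of the $\partial_m$
therefore form a graded $T$-submodule of $T\otimes_k\H^1_*(M_1)$. The space
$\H^1_*(M_1)$ is finite-dimensional by \eqref{serre} on $Y$, so this submodule
is generated in degrees at most $q$, for some $q\ge1$.

For $m>q$ and $v\in\H^0(M_m(t))$, we can thus write
\[
\partial_m(v)=\sum_jg_j\,\partial_q(v_j),\qquad
g_j\in T_{m-q},\quad v_j\in\H^0(M_q(t-m+q)).
\]
Then $v-\sum_jg_j(f_1,\dots,f_c)\,v_j$ lifts to $Y_{m+1}$ and agrees with $v$ on
$Y_{m-q}$. Repeating this step gives an $I$-adically convergent sequence. Hence
every section of $M_{q+1}(t)$ agrees on $Y$ with a section of $M(t)$. Since
$M_{q+1}(t)$ is globally generated for $t\gg0$, Nakayama's lemma gives the
claim.

Applying the claim to $M$ and $M^{-1}$, we obtain maps
\[
\O_{\widehat W}(-t)^{\oplus\mu}\twoheadrightarrow M\hookrightarrow
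\O_{\widehat W}(t)^{\oplus\nu}.
\]
By \eqref{formal}, their composite is the completion of a map
$\O_W(-t)^{\oplus\mu}\to\O_W(t)^{\oplus\nu}$. Completion is exact, so the image
$\mathcal F$ of this map has completion $M$. In particular $\mathcal F$ is
invertible near $Y$. As $W$ is regular, the rank one reflexive sheaf
$\mathcal F^{\vee\vee}$ is a line bundle, and it restricts to $M_1$ on $Y$.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

We first translate Theorem~\ref{general} into a statement about cocycles, and
then construct a subvariety to which Proposition~\ref{key} applies.

\begin{pg}[Quoted results]\label{quoted}
Let $k$ be an infinite perfect field.
\begin{enumerate}[(a)]
\item \emph{Galois alterations} (\cite[Theorem 5.13]{dJ}; see also
\cite[Exp.~X, \S2]{ILO}). Let $K/k$ be finitely generated and let $K_1/K$ be
finite Galois. There is a smooth projective variety $X$, with a faithful action
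of a finite group $\Gamma$, such that $k(X)$ is a finite extension of $K_1$ and
$k(X)^\Gamma$ is a purely inseparable extension of $K$. (Apply the cited theorem
to the normalization in $K_1$ of a projective model of $K$, with its Galois
action.)

\item \emph{Bertini's theorem} \cite[I, 6.10 and 6.11]{Jou}. Let $C$ be a
variety, $\phi\colon C\to\P^l_k$ a quasi-finite morphism, and $\Lambda$ a
general $k$-linear subspace of codimension $c$. Then $\phi^{-1}(\Lambda)$ is
empty if $\dim C<c$, and is nonempty of dimension $\dim C-c$ otherwise. If
$\phi$ is unramified and $\dim C>c$, then $\phi^{-1}(\Lambda)$ is integral, and
it is smooth if $C$ is. (For irreducibility, apply the usual statement to the
components of $C_{\bar k}$, which are Galois conjugate.)

\item \emph{Crossed products} (see \cite{CHR}). If a finite group $\Gamma$ acts
freely on $\Spec R$, a $2$-cocycle $a$ with values in $R^\times$ defines an
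Azumaya $R^\Gamma$-algebra
\[
(R,a)=\bigoplus_{\sigma\in\Gamma}Re_\sigma,\qquad
e_\sigma x=\sigma(x)e_\sigma,\quad e_\sigma e_\tau=a_{\sigma,\tau}e_{\sigma\tau}.
\]
When $R$ is a field, this identifies $\H^2(\Gamma,R^\times)$ with the kernel of
$\Br(R^\Gamma)\to\Br(R)$.
\end{enumerate}
We also use that $\Br$ commutes with filtered colimits of rings, and that a class
split by a field extension of degree $m$ is killed by $m$.
\end{pg}

\begin{pg}[Reduction to an infinite perfect ground field]\label{red1}
In Theorem~\ref{general} we may replace $S$ by any nonempty affine open subscheme
of the reduced closure of $s$. So let $S$ be affine and integral, with function
field $K=\kappa(s)$. It suffices to find one point $s'$, since we may then
remove its closure and start again.

Suppose that $k$ has characteristic $p>0$. Let $k'$ be the perfect closure of
$k$ if $k$ is infinite, and the $\Z_p$-extension of $k$ if $k$ is finite. Form
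composita inside an algebraic closure of $K$. Every finite subextension of
$Kk'/K$ has $p$-power degree, so $G$ injects into $\Br(Kk')$. The map
$\Spec\O(S)[k']\to S$ preserves dimensions of points, and if $G$ injects at a
point, it injects at the image of that point. Replacing $k,F,S$ by
$k',Fk',\Spec\O(S)[k']$, we may assume that $k$ is infinite and perfect.
\end{pg}

\begin{pg}[Reduction to cocycles]\label{red2}
We deduce Theorem~\ref{general} from Theorem~\ref{geometric} below. Put
$n=\trdeg_kK=d+\trdeg_kF\ge4$. As $d\ge1$, we may choose
$t_1,\dots,t_{n-1}\in\O(S)$ which are algebraically independent over $k$ and
include a transcendence basis of $F/k$.

Apply \ref{quoted}(a) to a finite Galois extension of $K$ splitting every
element of $G$, and put $L=k(X)$. Since $L^\Gamma/K$ is purely inseparable, $G$
injects into $\Br(L^\Gamma)$. Since $L$ splits $G$, each $\alpha\in G$ is
represented over $L^\Gamma$ by a crossed product $(L,a_\alpha)$.

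Choose a nonempty $\Gamma$-stable affine open $U=\Spec R\subset X$ on which the
action is free, the $t_i$ are regular, and the values of all the $a_\alpha$ are
units. Let $A$ be the localization of $R^\Gamma$ at the nonzero elements of
$k[t_1,\dots,t_{n-1}]$. As $U$ shrinks, the rings $A$ exhaust $L^\Gamma$.
Moreover, $\O(S)$ is a finitely generated algebra over a subfield of
$k(t_1,\dots,t_{n-1})$. For $U$ small enough we therefore have
\[
\O(S)\subseteq A,\qquad
\alpha|_A=[(R,a_\alpha)\otimes_{R^\Gamma}A]\ \text{ in }\Br(A)
\quad\text{for all }\alpha\in G .
\]

Let $g\colon Z\to U$ be given by Theorem~\ref{geometric} for
$h=(t_1,\dots,t_{n-1})$, and put $L'=k(Z)$. The equivariant map
$g^*\colon R\to L'$ is injective on $k[t_1,\dots,t_{n-1}]$, so it induces a map
$A\to(L')^\Gamma$. Its restriction to $\O(S)$ defines a point $s'\in S$ with
\[
k(t_1,\dots,t_{n-1})\subseteq\kappa(s')\subseteq(L')^\Gamma .
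\]
As $\dim Z=n-1$, we get $\trdeg_k\kappa(s')=n-1$, so $s'$ has dimension $d-1$.

The map $R\otimes_{R^\Gamma}(L')^\Gamma\to L'$ comes from a morphism of
$\Gamma$-torsors, so it is an isomorphism. Hence the image of $\alpha|_{s'}$ in
$\Br((L')^\Gamma)$ is the class of $(L',g^*a_\alpha)$. If $\alpha|_{s'}=0$, then
$g^*a_\alpha$ is generically split. By the choice of $g$, so is $a_\alpha$, and
therefore $\alpha=0$, as required.
\end{pg}

\begin{theorem}\label{geometric}
Let $k$ be an infinite perfect field, and let a finite group $\Gamma$ act on a
smooth projective variety $X$ of dimension $n\ge4$. Let $U\subset X$ be a
nonempty $\Gamma$-stable affine open, and let $h\colon U\to\A^{n-1}_k$ be
dominant. There exist a variety $Z$ of dimension $n-1$ with a free action of
$\Gamma$, and an equivariant morphism $g\colon Z\to U$, such that
\begin{enumerate}[(1)]
\item $h\circ g$ is dominant, and
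\item a cocycle $a$ on $U$ is generically split whenever $g^*a$ is.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P$ be the projective space of lines in the representation
$k[\Gamma]^{\oplus n}$. It has a fixed $k$-point $o$, spanned by
$(\sum_\sigma\sigma,0,\dots,0)$. Put
\[
W=X\times_kP,\qquad V=U\times_kP,\qquad c=\dim W-(n-1).
\]
An element $\sigma\ne1$ does not act on $k[\Gamma]$ as a scalar, so its
eigenspaces in $\bar k[\Gamma]^{\oplus n}$ have codimension at least $n$. The
closed subset $B\subset W$ where the diagonal action is not free thus has
dimension less than $c$. Since $U$ is affine, $W\setminus V$ is a union of
distinct prime divisors $D_1,\dots,D_r$. Fix a fiber $\Phi$ of
$V\to U\to\A^{n-1}_k$ over a general closed point, so that $\dim\Phi=c$.

A projective embedding of $W/\Gamma$ gives a finite $\Gamma$-invariant morphism
$\phi\colon W\to\P^l_k$ which is unramified outside $B$. After composing with a
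Veronese embedding, we may assume by \eqref{serre} that $\phi^*\O(1)$ satisfies
condition (i) of Proposition~\ref{key}. Let $Y=\phi^{-1}(\Lambda)$ for a general
linear subspace $\Lambda$ of codimension $c$. This is a $\Gamma$-stable
subscheme. Applying \ref{quoted}(b) to the components of $B$, $W\setminus B$,
$D_i\setminus B$, $D_i\cap D_j$ and $\Phi$, we find that:
\begin{itemize}
\item $Y$ misses $B$, and is a smooth variety of dimension $n-1\ge3$;
\item each $D_i\cap Y$ is integral of dimension $n-2$, and
$\dim(D_i\cap D_j\cap Y)\le n-3$ for $i\ne j$;
\item $\Phi\cap Y$ is finite and nonempty.
\end{itemize}
In particular, $\Gamma$ acts freely on $Y$, and conditions (ii) and (iii) of
Proposition~\ref{key} hold.

Let $Z=Y\cap V$ and let $g\colon Z\to U$ be the projection. The map $h\circ g$
between varieties of dimension $n-1$ has a finite nonempty fiber, which proves
(1). For (2), pull $a$ back to $V$ and apply Proposition~\ref{key}(2) to the
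$\Gamma$-stable subvariety $U\times\{o\}$.
\end{proof}

This completes the proof of Theorem~\ref{general}.

\begin{pg}[Proof of Theorem~\ref{main}]
Let $F$ be the given extension, let $S$ be a curve over $F$, and let
$\alpha_1,\dots,\alpha_m\in\Br(F(S))$ have periods invertible in $F$. They
generate a finite group $G$ of order invertible in $k$. After shrinking $S$, the
inclusion $G\subseteq\Br(F(S))$ lifts to an embedding $G\subseteq\Br(S)$.
Theorem~\ref{general}, applied to the generic point with $d=1$, gives infinitely
many closed points at which specialization is injective on $G$. At each of them,
every $\alpha_i$ keeps its period. \qed
\end{pg}

\end{document}
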